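# A short proof of the Pósa-type theorem for Hamiltonian Berge cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salia gave Pósa-type degree conditions for Hamiltonian Berge cycles in uniform and non-uniform hypergraphs. We prove both results together by applying one counting inequality twice. The proof is self-contained and extends the non-uniform theorem from $n>40$ to $n\ge7$. We also correct the uniform statement. For $n\in\{2r+1,2r+2\}$ and large $r$, its hypotheses allow fewer than $n$ edges, so it is false as printed. We show that this is the only way it can fail, and determine exactly when it happens.

## 1. Results

Hypergraphs have $n$ vertices and no repeated edges. A *Hamiltonian (Berge) path* is a sequence $v_1h_1v_2\dots h_{n-1}v_n$ of all the vertices and of distinct edges with $v_i,v_{i+1}\in h_i$. A further edge containing $v_n$ and $v_1$ closes it to a *Hamiltonian cycle*. A hypergraph with such a cycle is *Hamiltonian*.

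The degree $d(v)$ is the number of edges containing $v$, and $d_1\le\dots\le d_n$ is the degree sequence. Throughout, $[m]=\{1,\dots,m\}$ and
$$n=2k+1+\varepsilon,\qquad \varepsilon\in\{0,1\}.$$

### Previous work

Pósa [5] proved that a graph with $n\ge3$ and $d_i>i$ for all $i\le k$ is Hamiltonian. Sharp minimum-degree conditions for hypergraphs are due to Füredi, Kostochka and Luo [2] in the non-uniform case ($n\ge15$), and to Kostochka, Luo and McCourt [3] in the uniform case. Salia [4] introduced the conditions

$$d_i>i\ \ (1\le i<r),\qquad d_i>\binom{i}{r-1}\ \ (r\le i\le k),\qquad d_k>\binom{k}{r-1}+\varepsilon \tag{U}$$

for $r$-uniform hypergraphs, and

$$d_i>2^i\ \ (1\le i\le k),\qquad d_k>2^k+\varepsilon \tag{N}$$

for hypergraphs with edges of arbitrary sizes. The main theorems of [4] state that (U) forces a Hamiltonian cycle when $r\ge3$ and $n>2r$, and that (N) does so when $n>40$. I know of no other proof of either statement. The uniform one is quoted in this form and applied in [6].

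### What is proved here

**Theorem 1.** *Let $r\ge3$ and $n>2r$. An $r$-uniform hypergraph satisfying (U) is Hamiltonian if and only if it has at least $n$ edges.*

**Theorem 2.** *Let $n\ge7$. Every hypergraph satisfying (N) is Hamiltonian.*

Having $n$ edges is trivially necessary. The next statement says exactly when it is automatic.

**Proposition 3.** *Let $r\ge3$ and $n>2r$. Condition (U) forces at least $n$ edges, except when*
$$n=2r+1,\ r\ge8\qquad\text{or}\qquad n=2r+2,\ r\ge10.$$
*For each of these pairs $(n,r)$, some $r$-uniform hypergraph with $n-1$ edges satisfies (U).*

Thus the uniform theorem of [4] is false for the listed pairs. We prove it as stated for every other pair, in particular for all $n\ge2r+3$. For the listed pairs, Theorem 1 gives the best possible correction.

### What is simpler

The proof in [4] has eight claims. It first bounds the number of path endpoints from below by a three-case analysis. It then separates $r=3$ from $r\ge4$, distinguishes cases by the number of path edges through each end, and repeats the argument for non-uniform hypergraphs.

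Here one inequality, Lemma 6, replaces these steps. Its first application shows that both ends of an extremal Hamiltonian path have large degree. Its second shows that they cannot. Both theorems and both parities of $n$ are treated together.

Sections 2 and 3 contain the whole proof of Theorem 2, and of Theorem 1 for $n\ge\max\{2r+3,11\}$. Section 4 adds a short argument for the remaining orders, and Section 5 proves Proposition 3. No outside theorem is used.

The rotation method is Pósa's. The three path rearrangements below, the extremal choice of path and the attention to an initial segment of it all appear in [4]. Charging path edges to absent sets also occurs in [2] and, for triple systems, in [1]. Our spare edges are defined by the usual alternating paths of matching theory.

## 2. Set-up

Put $c(s)=\binom{s}{r-1}$ in the uniform case and $c(s)=2^s$ in the non-uniform case. This is the number of possible edges through a given vertex within a set of $s+1$ vertices. Both (U) and (N) say that
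$$d_i>\max\{i,c(i)\}\quad(1\le i\le k),\qquad d_k>c(k)+\varepsilon.$$
Call a vertex *heavy* if its degree exceeds $c(k)+\varepsilon$. We use the degree conditions through the following consequence.

> **(P)** If the largest degree in a set of $t\ge1$ vertices is at most $\max\{t,c(t)\}$, then a vertex attaining it is heavy.

Indeed, that degree is at least $d_t$. Hence $t>k$, and the degree is at least $d_k$.

We also need
$$c(s)+2(k-s)\le c(k)\qquad\text{whenever } 0\le s\le k\text{ and }c(s)\ge1. \tag{1}$$
This holds because $c(s+1)-c(s)\ge2$ whenever $c(s)\ge1$, except for $s=0$ in the non-uniform case. There (1) reads $1+2k\le2^k$, which is true since $k\ge3$.

Suppose that $H$ is a counterexample to Theorem 1 or 2. So $H$ satisfies the degree conditions, is not Hamiltonian, and in the uniform case has at least $n$ edges. Adding edges preserves the hypotheses, and the complete hypergraph is Hamiltonian. We may therefore assume that adding one more edge creates a Hamiltonian cycle. Then $H$ has a Hamiltonian path. Choose one,
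$$P=v_1h_1v_2\dots h_{n-1}v_n,$$
with $d(v_1)+d(v_n)$ maximum. An edge not on $P$ is *unused*.

**Lemma 4.** *A heavy end of $P$ lies in an unused edge.*

If $c(k)\ge2k$, this is immediate: a heavy vertex has degree at least $n$, while $P$ has $n-1$ edges. This covers the non-uniform case. It also covers the uniform case with $n\ge\max\{2r+3,11\}$, where $c(k)\ge\binom k2\ge2k$. The remaining cases are proved in Section 4.

## 3. Proof of Theorems 1 and 2

### Spare edges

Consider sequences $f_0,\dots,f_m$ ($m\ge0$) of distinct edges through $v_1$ in which $f_0$ is unused and each later $f_j$ is a path edge $h_i$ with $v_i,v_{i+1}\in f_{j-1}$. Let $\mathcal F$ be the family of all edges occurring in such sequences. These are the *spare edges* at $v_1$.

Putting each $f_{j-1}$ in the place of $f_j$ on $P$ *releases* $f_m$: it becomes unused, and the order of the vertices is unchanged. So any one member of $\mathcal F$ can be released by moving only members of $\mathcal F$.

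Define $\mathcal F'$ in the same way at $v_n$. No spare edge contains both $v_1$ and $v_n$, since releasing it would give a Hamiltonian cycle. Hence $\mathcal F$ and $\mathcal F'$ are disjoint, and we can release one member of each simultaneously.

Call a pair of vertices *covered* if it lies in a member of $\mathcal F$. Define three subsets of $[n-1]$:
$$\begin{aligned}
A&=\{i: v_1\in h_i\text{ and } h_i\notin\mathcal F\},\\
B&=\{i: v_1v_{i+1}\text{ is covered}\},\\
C&=\{q: v_qv_{i+1}\text{ is covered for some } i\in A \text{ with } i>q\}.
\end{aligned}$$
Then $d(v_1)=|\mathcal F|+|A|$. Moreover,
$$v_iv_{i+1}\text{ is not covered if } i\in A, \tag{2}$$
since otherwise $h_i$ would belong to $\mathcal F$. Let $p$ be the least positive integer not in $C$, and put
$$I=B\cup[p-1].$$

Define $A',B',C',I'$ symmetrically at $v_n$, with the index $i$ still denoting the position between $v_i$ and $v_{i+1}$. Explicitly:

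- $i\in A'$ if $v_n\in h_i$ and $h_i\notin\mathcal F'$;
- $i\in B'$ if a member of $\mathcal F'$ contains $v_i$;
- $q\in C'$ if a member of $\mathcal F'$ contains $v_{q+1}$ and $v_i$ for some $i\in A'$ with $i<q$;
- $I'$ is the union of $B'$ and the longest final segment of $[n-1]$ contained in $C'$.

An edge $h_i$ with $i\in A\cup A'$ is spare at neither end, so releases never move it.

### Rotations

Each index in $A$, $B$ or $C$ gives a Hamiltonian path ending at $v_n$:
$$\begin{array}{lll}
i\in A: & v_i\dots v_1\;h_i\;v_{i+1}\dots v_n, & \qquad\text{(a)}\\[2pt]
i\in B: & v_i\dots v_1\;f\;v_{i+1}\dots v_n, & \qquad\text{(b)}\\[2pt]
q\in C: & v_{q+1}\dots v_i\;h_i\;v_1\dots v_q\;f\;v_{i+1}\dots v_n. & \qquad\text{(c)}
\end{array}$$
Here $f\in\mathcal F$ contains the relevant covered pair and is released first. Dots denote segments of the path, traversed in either direction.

**Lemma 5.** *We have $A'\cap(B\cup C)=A\cap(B'\cup C')=\varnothing$ and $I\cap I'=\varnothing$.*

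*Proof.* If $i\in A'\cap B$, then $h_i$ closes (b) to a Hamiltonian cycle. If $q\in A'\cap C$, then $h_q$ closes (c). This and symmetry give the first assertion.

No member of $\mathcal F'$ contains the first vertex of $P$, of (b) or of (c), since we could release it too and close that path. So no member of $\mathcal F'$ contains a vertex $v_i$ with $i\in B\cup[p]$. Thus $I\cap B'=\varnothing$ and $[p-1]\cap C'=\varnothing$. In particular, $[p-1]$ misses $I'$. By symmetry with $I\cap B'=\varnothing$, the set $B$ misses $I'$ as well. ∎

### The counting inequality

**Lemma 6.** *Suppose that $\mathcal F\ne\varnothing$ and $I\subseteq S\subseteq[n-1]$. Then*
$$d(v_1)\le c(|S|)+|A\setminus S|+1.$$
*If equality holds, then we are in the uniform case and*
$$S=B\cup\{1\}\subseteq A,\qquad \{1,\ 1+\min B\}\subseteq C\setminus B. \tag{3}$$

*Proof.* Let $s=|S|$ and $W=\{v_1\}\cup\{v_{i+1}:i\in S\}$. The set $W$ contains $v_1,\dots,v_p$ and every member of $\mathcal F$. We must show that $|\mathcal F|+|A\cap S|\le c(s)+1$, and examine equality.

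*Case 1: $S=B$.* For $i\in A\cap S$, consider the pair
$$\pi_i=\{v_{\min(i,p)},\,v_{i+1}\}\subseteq W.$$
It is not covered, by (2) if $i\le p$ and because $p\notin C$ if $i>p$. These pairs are distinct. None contains $v_1$, since all pairs in $W$ through $v_1$ are covered.

We extend the pairs to distinct possible edges through $v_1$ inside $W$. In the non-uniform case, add $v_1$. In the uniform case, fix $f=\{v_1,u_1,\dots,u_{r-1}\}\in\mathcal F$ and extend $\pi=\pi_i$ to
$$(f\cup\pi)\setminus\{u_1,u_2\}\ \text{ if }\pi\cap f=\varnothing,\qquad
(f\cup\pi)\setminus\{u_{l+1}\}\ \text{ if }\pi\cap f=\{u_l\},$$
with subscripts modulo $r-1\ge2$. Comparing the extension with $f$ recovers $\pi$, so the extensions are distinct.

Each extension contains an uncovered pair, so it is not in $\mathcal F$. Hence $|\mathcal F|+|A\cap S|\le c(s)$.

*Case 2: there is some $q\in S\setminus B$.* All members of $\mathcal F$ lie in $W\setminus\{v_{q+1}\}$, so
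$$|\mathcal F|+|A\cap S|\le c(s-1)+s.$$
In the non-uniform case this is at most $c(s)$. In the uniform case, $\mathcal F\neq\varnothing$ gives $s\ge r$. Hence $c(s)-c(s-1)=\binom{s-1}{r-2}\ge s-1$, and the inequality follows.

If equality holds, then $S\subseteq A$ and $\mathcal F$ consists of all $r$-subsets of $W\setminus\{v_{q+1}\}$ through $v_1$. As $r\ge3$, every pair in $W\setminus\{v_{q+1}\}$ is covered, and $B=S\setminus\{q\}$ has at least two elements.

Let $j=\min B$ and $i=\max B$. Since $B\subseteq A$, (2) shows that neither $1$ nor $j+1$ is in $B$. Both are therefore less than $i$, and the covered pairs $v_1v_{i+1}$ and $v_{j+1}v_{i+1}$ show that both are in $C$. Finally, $1\in C$ gives $1\in I\subseteq S$, so $q=1$. ∎

### First application: both ends are heavy

Let $T$ be the set of indices $i$ for which $H$ has a Hamiltonian path from $v_i$ to $v_n$. By (a)–(c), we have $A\cup B\cup[p]\subseteq T$. By the choice of $P$, we have $d(v_i)\le d(v_1)$ for all $i\in T$. So, by (P), the vertex $v_1$ is heavy provided that
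$$d(v_1)\le\max\{|T|,c(|T|)\}. \tag{4}$$
If $\mathcal F=\varnothing$, then $d(v_1)=|A|\le|T|$. Otherwise Lemma 6 with $S=T$ gives (4), unless equality holds in that lemma.

Suppose it does. By (3), $T=A=B\cup\{1\}$ and $1\in C\setminus B$. Thus $2\in T$, so $\min B=2$, and (3) gives $3\notin T$. Release an edge $f\in\mathcal F$ containing $v_3$. The distinct $r$-sets $h_1,h_2$ both contain $v_1$ and $v_2$. One of them, say $g$, contains a vertex $v_{j+1}$ with $j\ge3$; call the other $g'$. The path
$$v_j\dots v_3\;f\;v_1\;g'\;v_2\;g\;v_{j+1}\dots v_n$$
shows that $j\in T=A$. But then the path
$$v_3\dots v_j\;h_j\;v_1\;g'\;v_2\;g\;v_{j+1}\dots v_n$$
shows that $3\in T$, a contradiction.

Hence $v_1$ is heavy, and by symmetry so is $v_n$. By Lemma 4, both $\mathcal F$ and $\mathcal F'$ are nonempty.

### Second application: the contradiction

By symmetry, assume $s:=|I|\le|I'|$. Put $M=[n-1]\setminus(I\cup I')$. Lemma 5 gives
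$$s\le k,\qquad A\setminus I\subseteq M,\qquad |M|=n-1-|I|-|I'|\le2(k-s)+\varepsilon.$$
Also $c(s)\ge|\mathcal F|\ge1$. Since $v_1$ is heavy, Lemma 6 with $S=I$ and (1) give
$$c(k)+\varepsilon\ \le\ d(v_1)-1\ \le\ c(s)+|A\setminus I|\ \le\ c(s)+|M|\ \le\ c(s)+2(k-s)+\varepsilon\ \le\ c(k)+\varepsilon.$$
So equality holds throughout. Consequently (3) holds with $S=I$, and $I\cup M\subseteq A$, and $|I'|=|I|$.

Because $|I'|=|I|$, the same argument applies at $v_n$ and gives $I'\cup M\subseteq A'$. That is, every index outside $I$ lies in $A'$. But by (3), the index $1+\min B$ lies in $C$ and outside $I$. This contradicts $A'\cap C=\varnothing$. ∎

## 4. Lemma 4 for the remaining orders

This argument works for all $r\ge3$ and $n>2r$. It is the only place where we use the assumption that $H$ has at least $n$ edges.

By (1) with $s=r$, every heavy vertex has degree at least $r+2(k-r)+\varepsilon+1=n-r$. Suppose that $v_1$ is heavy and that all edges through it lie on $P$.

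Let $Z$ be the set of last vertices of Hamiltonian paths that start at $v_1$ and have the same edge set as $P$. We claim that some unused edge meets $Z$. If not, then for every $z\in Z$, rotating as in (a) at the end $z$ with each edge through $z$ gives $d(z)$ distinct members of $Z$. Thus $d(z)\le|Z|$ for all $z\in Z$. By (P), $Z$ contains a heavy vertex, so $|Z|\ge n-r$. There is an unused edge, and it misses the more than $n-r$ vertices of $Z\cup\{v_1\}$. This is impossible, which proves the claim.

So there is a sequence $w_1g_1\dots w_ng_n$, consisting of a Hamiltonian path from $w_1=v_1$ followed by a further edge $g_n\ni w_n$, that includes all edges through $v_1$. **Every** such sequence satisfies
$$g_n=\{w_i: v_1\notin g_i\}. \tag{5}$$
Indeed, $v_1\notin g_n$, as $H$ is not Hamiltonian. If $i<n$, $w_i\in g_n$ and $v_1\in g_i$, then $g_n$ closes the path $w_i\dots w_1g_iw_{i+1}\dots w_n$. So the $r$-set $g_n$ is contained in the right side of (5), which has size $n-d(v_1)\le r$.

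Let $w_i,w_j,w_n$, with $i<j<n$, be the last three vertices of $g_n$ along the sequence, and put $R=g_n\setminus\{w_j,w_n\}$. After $w_i$, the sequence reads $g_i\,X\,g_j\,Y\,g_n$, where $X=w_{i+1}\dots w_j$ and $Y=w_{j+1}\dots w_n$. By (5), the edges of this tail that miss $v_1$ are exactly $g_i,g_j,g_n$.

Replace the tail in each of the following three ways, where a bar denotes reversal, and apply (5) to the new sequence:
$$\begin{array}{lcl}
g_i\,X\,g_n\,\overline Y\,g_j &\text{gives}& g_j=R\cup\{w_j,w_{j+1}\},\\[2pt]
g_n\,\overline Y\,g_j\,\overline X\,g_i &\text{gives}& g_i=R\cup\{w_{j+1},w_{i+1}\},\\[2pt]
g_j\,Y\,g_n\,\overline X\,g_i &\text{gives}& g_i=R\cup\{w_n,w_{i+1}\}.
\end{array}$$
The third replacement is valid because the first shows that $w_i\in R\subseteq g_j$. The last two lines force $w_{j+1}=w_n$. The first then gives $g_j=g_n$, a contradiction. ∎

This completes the proofs of Theorems 1 and 2.

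## 5. Proof of Proposition 3

Suppose first that $k>r$. At least $n-k+1>n/2$ vertices have degree greater than $\binom{k}{r-1}\ge\binom{r+1}{2}\ge2r$. The degree sum exceeds $rn$, so there are more than $n$ edges.

Now let $k=r$. Then (U) says exactly that $d_i\ge i+1$ for $i<r$ and $d_r\ge n-r$. The degree sum is therefore at least
$$\sigma=(2+3+\dots+r)+(n-r+1)(n-r).$$
Direct calculation gives
$$2\bigl(r(n-1)-\sigma\bigr)=\begin{cases}r^2-7r-2,& n=2r+1,\\ (r-10)(r+1),& n=2r+2.\end{cases}$$
So $\sigma\le r(n-1)$ exactly for the listed pairs. For all other pairs, (U) forces at least $n$ edges.

For a listed pair, split the vertices into $Q=\{x_1,\dots,x_{r-1}\}$ and a set $L$ of size $n-r+1$. Choose distinct $r$-sets $e_0,\dots,e_{r-1}$ with $e_j\cap Q=\{x_i:i\ge j\}$, and add $n-1-r$ distinct $r$-subsets of $L$. This gives $n-1$ edges, with $d(x_i)=i+1$.

Now balance the degrees on $L$ by a standard exchange. Suppose $x,y\in L$ and $d(x)\ge d(y)+2$. More edges contain $x$ but not $y$ than contain $y$ but not $x$. So in some edge we can replace $x$ by $y$ without creating a repeated edge. This lowers the sum of the squared degrees.

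Eventually the degrees on $L$ differ by at most one. Their average is at least $n-r$, because $\sigma\le r(n-1)$, so each is at least $n-r$. The resulting hypergraph satisfies (U). ∎

The smallest of these examples is $8$-uniform, with $17$ vertices, $16$ edges and degree sequence
$$2,3,4,5,6,7,8,9,9,9,9,9,9,9,10,10,10.$$

**Remark.** The theorem in [4] is phrased for degree sequences "pointwise greater" than one satisfying (U). We read this as "at least", as does [6]. A strict reading does not rescue the statement. It adds only $n$ to $\sigma=\frac32r^2+O(r)$, while $r(n-1)\ge2r^2$, so the same construction with one more edge containing $Q$ works for large $r$.
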